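# A short proof of the Wu–Zhu theorem on Ext-algebras of Takeuchi smash products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhu proved that the Yoneda algebra of a Takeuchi smash product of modules is the graded Takeuchi smash product of the two Yoneda algebras. We give a short proof under the same hypotheses. It uses no resolutions by Hopf modules, no coactions on cochains and no smash products of differential graded algebras. One equation in the derived category defines the coaction on Ext, and naturality turns that equation into the smash product relation.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$, with bijective antipode $S$. Let $A$ be a left $H$-module algebra and $B$ a left $H$-comodule algebra. We write $\Delta h=h_1\otimes h_2$ and denote coactions by $b\mapsto b_{-1}\otimes b_0$, omitting summation signs.

The *Takeuchi smash product* $R=A\#B$ is the space $A\otimes B$, with $A$ and $B$ as subalgebras, $ab=a\otimes b$, and
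$$ba=(b_{-1}\rightharpoonup a)\,b_0 .$$
In the *graded* smash product, the right side is multiplied by $(-1)^{|a||b|}$.

Modules are right modules unless stated otherwise. A *Hopf module* is a $B$-module $X$ with a left $H$-coaction satisfying $(xb)_{-1}\otimes(xb)_0=x_{-1}b_{-1}\otimes x_0b_0$. For an $A\#H$-module $M$, the $R$-module $M\#X$ is $M\otimes X$ with
$$(m\otimes x)\,ab=m\,a\,b_{-1}\otimes xb_0 .$$
A module is *pseudo-coherent* if it has a resolution by finitely generated projective modules. We write $\operatorname{Ext}=\bigoplus_n\operatorname{Ext}^n$.

**Theorem** (Wu–Zhu [WZ, Theorems 0.1 and 3.2]). *Let $M$ be an $A\#H$-module that is pseudo-coherent over $A$, and let $X$ be a Hopf module that is pseudo-coherent over $B$. Then $E=\operatorname{Ext}_A(M,M)$ is a graded $H$-module algebra, $F=\operatorname{Ext}_B(X,X)$ is a graded $H$-comodule algebra, and*
$$\operatorname{Ext}_{A\#B}(M\#X,M\#X)\cong E\#F$$
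*as graded algebras. The same holds for left modules, with Yoneda products written from left to right.*

### Previous work

Earlier results of this kind are due to Martínez-Villa [Mar] for skew group algebras, Bergh and Oppermann [BO] for bicharacter twists, and He, Van Oystaeyen and Zhang [HVZ] for $A\#H$ with $H$ semisimple. Shen, Zhou and Lu [SZL] treat certain twisted tensor products of connected graded algebras. Wang and Witherspoon [WW] treat bicharacter twists of augmented orders over hereditary ground rings.

The only proof I know in the generality above is that of [WZ]. It has four parts.

1. Construct a resolution $Q$ of $X$ by Hopf modules that are finitely generated and free over $B$ (Lemma 1.8 there).
2. Prove that the resulting Hom spaces are comodules (Lemma 1.9, following Ulbrich [Ul]; see also [CG]).
3. Establish a Hom–tensor adjunction, a spectral sequence and an additive Künneth formula (Lemma 1.5 and Section 2).
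4. Form the dg smash product $\operatorname{End}_A(P)\#\operatorname{End}_B(Q)$, where $P$ resolves $M$. Check on elements that an explicit map to $\operatorname{End}_R(P\#Q)$ respects products and differentials (Proposition 3.1).

### What is new

We untwist the diagonal $B$-action in the second argument of Ext, using only the coaction of $X$ itself. The resolution of the first argument then needs no coaction, which removes parts 1 and 2.

The untwisting defines the coaction on $F$ by one equation, (6) below, involving the regular module $H$. Since $H$ is free of rank one, that equation extends to every complex of $H$-modules. For the complex $\operatorname{Hom}_A(P,M)$ it is the smash product relation. This replaces part 4.

Part 3 shrinks to Lemmas 1 and 3. These are variants of steps in [WZ, Lemma 2.7 and Proposition 2.8], and we prove them directly. Recognizing a twisted tensor product from two subalgebras and a commutation rule is a standard idea [CSV], also used in [SZL].

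Sections 2 and 3 contain the proof, which assumes only textbook homological algebra [Wei]. Section 4 matches our conventions with those of [WZ] and deduces the left-module statement. Section 5 weakens the finiteness hypotheses and recovers the Artin–Schelter regularity theorem of [WZ].

## 2. Conventions and three elementary facts

In a tensor product over $k$, the algebra $A$ acts on the first factor, while $H$ and $B$ act diagonally, through $\Delta$ and the coaction. Thus, if $N$ is an $A\#H$-module, $V$ an $H$-module and $Y$ a $B$-module, then $N\otimes V$, $V\otimes Y$ and $N\otimes Y=N\#Y$ are modules over $A\#H$, $B$ and $R$ respectively. By coassociativity, brackets do not matter.

We regard Ext classes as graded morphisms in the derived category, so the Yoneda product is composition. We use the Koszul sign rule, and the name of an object also denotes its identity map. Tensoring over $k$ preserves quasi-isomorphisms, so it acts on Ext and respects composition. If $t:C\to C'$ is a homogeneous chain map between complexes of $H$-modules or of $A\#H$-modules, and $g\in\operatorname{Ext}_B(X,X)$, the usual interchange law reads
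$$(C'\otimes g)(t\otimes X)=(-1)^{|g||t|}(t\otimes X)(C\otimes g).\tag{1}$$

**The tensor identity.** For an $H$-module $V$ and a Hopf module $X$, the map
$$\theta:V\otimes X\to V\otimes X,\qquad v\otimes x\mapsto vx_{-1}\otimes x_0\tag{2}$$
has inverse $v\otimes x\mapsto vS(x_{-1})\otimes x_0$, and $\theta(v\otimes xb)=\theta(v\otimes x)b$. So $\theta$ turns the action of $B$ on $X$ alone into the diagonal action.

Taking $X=B$ shows that, for every $A\#H$-module $N$, the $R$-linear map
$$N\otimes_AR\to N\otimes B,\qquad n\otimes r\mapsto(n\otimes1)r\tag{3}$$
is bijective. Indeed, on the vector space $N\otimes_A(A\otimes B)=N\otimes B$ this map is $\theta$.

**Finiteness.** Let $Y,Z$ be modules over an algebra $\Lambda$, with $Y$ pseudo-coherent, and let $Q\to Y$ be a projective resolution. Let $V$ be a bounded below cochain complex of vector spaces. Then
$$V\otimes\operatorname{Hom}_\Lambda(Q,Z)\to\operatorname{Hom}_\Lambda(Q,V\otimes Z)\quad\text{is a quasi-isomorphism,}\tag{4}$$
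where $\Lambda$ acts on $Z$ alone. This holds because the map is an isomorphism when all $Q_j$ are finitely generated, and any two projective resolutions are homotopy equivalent.

**The action on Hom.** For $A\#H$-modules $N,N'$, the space $\operatorname{Hom}_A(N,N')$ is an $H$-module under
$$(u\cdot h)(n)=u(nS(h_1))\,h_2 .$$
The map $u\cdot h$ is $A$-linear because $aS(h)=S(h_1)(h_2\rightharpoonup a)$ and $(h_1\rightharpoonup a)h_2=ha$ in $A\#H$. The antipode axiom gives
$$(u\cdot h_2)(nh_1)=u(n)h,\qquad (uu')\cdot h=(u\cdot h_2)(u'\cdot h_1),\tag{5}$$
and $u\cdot h=\varepsilon(h)u$ when $u$ is $H$-linear. We make every right $H$-module a left one by $h\rightharpoonup v=vS(h)$.

Fix a projective resolution $\pi:P\to M$ over $A\#H$. It is also a projective resolution over $A$. Indeed, $A\#H$ is free over $A$, since multiplication $H\otimes A\to A\#H$ has inverse $ah\mapsto h_2\otimes(S^{-1}(h_1)\rightharpoonup a)$.

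By (5), $h\rightharpoonup(uu')=(h_1\rightharpoonup u)(h_2\rightharpoonup u')$. Hence $E$, the cohomology of $\operatorname{End}_A(P)$, is a graded left $H$-module algebra. This is the action used in [WZ].

## 3. The proof

In this section $V$ denotes a bounded below complex of $H$-modules, with cohomology $\mathsf H^\bullet(V)$. For a Hopf module $X$, each homogeneous cocycle $v\in V$ gives a $B$-linear chain map of degree $|v|$,
$$\iota_v:X\to V\otimes X,\qquad \iota_v(x)=\theta(v\otimes x)=vx_{-1}\otimes x_0 .$$

**Lemma 1.** *For every Hopf module $X$ and every pseudo-coherent $B$-module $Y$, the map*
$$\mathsf H^\bullet(V)\otimes\operatorname{Ext}_B(Y,X)\to\operatorname{Ext}_B(Y,V\otimes X),\qquad [v]\otimes g\mapsto\iota_v\,g$$
*is bijective.*

*Proof.* Take cohomology in (4), with $Z=X$, and compose with the isomorphism $\theta$. ∎

Now let $X$ be pseudo-coherent, and take $Y=X$ and $V=H$. By Lemma 1 and the bijectivity of $S$, each $g\in F^n$ determines a unique element $g_{-1}\otimes g_0\in H\otimes F^n$ such that
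$$(H\otimes g)\,\iota_1=\iota_{S(g_{-1})}\,g_0 .\tag{6}$$

**Lemma 2.** *For every $V$, every homogeneous cocycle $v\in V$ and every homogeneous $g\in F$,*
$$(V\otimes g)\,\iota_v=(-1)^{|g||v|}\,\iota_{g_{-1}\rightharpoonup v}\;g_0 .\tag{7}$$
*The map $g\mapsto g_{-1}\otimes g_0$ makes $F$ a graded $H$-comodule algebra.*

*Proof.* The map $t:H\to V$, $h\mapsto vh$, is an $H$-linear chain map of degree $|v|$, and $(t\otimes X)\iota_h=\iota_{vh}$. Composing (6) with $t\otimes X$ and using (1) gives (7).

The axioms follow from (7) by comparing coefficients, as Lemma 1 permits. Clearly $1\mapsto1\otimes1$. Taking $V=k$ gives $g=\varepsilon(g_{-1})g_0$. Applying (7) twice with $V=H$ gives
$$(H\otimes gg')\,\iota_1=\iota_{S(g_{-1}g'_{-1})}\,g_0g'_0,$$
which is multiplicativity.

Finally, for $V=H\otimes H$ we have $\iota_{h\otimes l}=(H\otimes\iota_l)\iota_h$. Hence
$$(H\otimes H\otimes g)\,\iota_{1\otimes1}=(H\otimes\iota_{S(g_{-1})})(H\otimes g_0)\,\iota_1=\iota_{S((g_0)_{-1})\otimes S(g_{-1})}\,(g_0)_0 .$$
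By (7), the left side is also $\iota_{\Delta S(g_{-1})}\,g_0$. Since $\Delta S(h)=S(h_2)\otimes S(h_1)$ and $S$ is injective, this is coassociativity. ∎

Next let $N$ be an $A\#H$-module and put $V=\operatorname{Hom}_A(P,N)$. By the first identity in (5), evaluation
$$e:P\otimes V\to N,\qquad p\otimes f\mapsto(-1)^{|p||f|}f(p)$$
is an $A\#H$-linear chain map of degree zero.

**Lemma 3.** *If $M$ is pseudo-coherent over $A$, then for all $B$-modules $X,Y$ the map*
$$\Theta:\operatorname{Ext}_B(Y,V\otimes X)\to\operatorname{Ext}_R(P\otimes Y,N\otimes X),\qquad w\mapsto(e\otimes X)(P\otimes w)$$
*is bijective.*

*Proof.* Let $Q\to Y$ be any free resolution. By (3), each $P_i\otimes Q_j$ is projective over $R$. So $\Theta$ is induced by the chain map
$$\operatorname{Hom}_B(Q,V\otimes X)\to\operatorname{Hom}_R(P\otimes Q,N\otimes X)$$
given by the same formula. This is a map of first-quadrant double complexes indexed by $(i,j)$. It therefore suffices to show that it is a quasi-isomorphism for each fixed $j$.

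Both sides turn direct sums in $Q_j$ into products, so we may assume $Q_j=B$. By (3), the map is then, up to signs, the canonical map
$$\operatorname{Hom}_A(P,N)\otimes X\to\operatorname{Hom}_A(P,N\otimes X).$$
Here $A$ acts on $N$ alone, so this is a quasi-isomorphism by (4). ∎

**Proof of the theorem for right modules.** Put $V=\operatorname{Hom}_A(P,M)$ and $G=\operatorname{Ext}_R(M\otimes X,M\otimes X)$. Identify $P\otimes X$ with $M\otimes X$ in the derived category through $\pi\otimes X$. Identify $E$ with $\mathsf H^\bullet(V)$ through the $H$-linear quasi-isomorphism $u\mapsto\pi u$.

For an $A$-linear map $u$ between $A\#H$-modules, set
$$\hat u=\theta\,(u\otimes X)\,\theta^{-1},\qquad\text{that is,}\qquad \hat u(n\otimes x)=(u\cdot x_{-1})(n)\otimes x_0 .$$
The first formula shows that $\hat u$ is $B$-linear, and that $u\mapsto\hat u$ respects composition. The second shows that $\hat u$ is $A$-linear, and that $\hat u=u\otimes X$ when $u$ is $H$-linear, as $\pi$ and the differential of $P$ are. We thus have graded algebra maps
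$$\alpha:E\to G,\quad [u]\mapsto[\hat u],\qquad\qquad \beta:F\to G,\quad g\mapsto M\otimes g .$$

For a cocycle $f\in V$, a class $w\in\operatorname{Ext}_B(X,V\otimes X)$ and $g\in F$, we have
$$\Theta(\iota_f)=\alpha(f),\qquad \Theta(wg)=\Theta(w)\beta(g),\qquad \Theta\big((V\otimes g)w\big)=\beta(g)\Theta(w).$$
The first holds because $(e\otimes X)(P\otimes\iota_f)=\hat f$, the two Koszul signs cancelling. The second is functoriality of $P\otimes-$. The third is (1) with $t=e$.

By Lemmas 1 and 3, the graded map
$$E\otimes F\to G,\qquad f\otimes g\mapsto\Theta(\iota_fg)=\alpha(f)\beta(g)$$
is bijective. Applying $\Theta$ to (7) gives
$$\beta(g)\,\alpha(f)=(-1)^{|g||f|}\,\alpha(g_{-1}\rightharpoonup f)\,\beta(g_0).$$
This is the defining relation of the graded smash product. Hence the bijection is an algebra isomorphism $E\#F\to G$. ∎

## 4. Comparison of conventions, and left modules

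**The coaction is that of [WZ].** There one chooses a resolution $\eta:Q\to X$ by Hopf modules that are finitely generated and projective over $B$. The coaction on a cocycle $\gamma\in\operatorname{Hom}_B(Q,X)$ is defined by
$$\gamma_{-1}\otimes\gamma_0(q)=\gamma(q_0)_{-1}S^{-1}(q_{-1})\otimes\gamma(q_0)_0 .$$
Applying $h\otimes x\mapsto S(h)x_{-1}\otimes x_0$ to both sides gives
$$\iota_{S(\gamma_{-1})}\gamma_0(q)=q_{-1}\otimes\gamma(q_0)=(H\otimes\gamma)\rho_Q(q),$$
where $\rho_Q$ is the coaction of $Q$. Since $(H\otimes\eta)\rho_Q=\iota_1\eta$, this is equation (6) for $g=\gamma\eta^{-1}$. So the two coactions agree.

Wu and Zhu also use a second $R$-action on $M\otimes X$, namely $(m\otimes x)ab=m(x_{-1}\rightharpoonup a)\otimes x_0b$. The map $\theta$ is an isomorphism from that module to ours, because $(h_1\rightharpoonup a)h_2=ha$.

**Left modules.** Define the *mirror* of $(H,A,B)$ to consist of:

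- the Hopf algebra $H^{\mathrm{op}}$, with antipode $S^{-1}$;
- the module algebra $A^{\mathrm{op}}$, on which $h$ acts as $S^{-1}(h)$ did;
- the comodule algebra $B^{\mathrm{op}}$, with unchanged coaction.

Taking the mirror twice returns the original triple. In $A\#B$ we have $ab=b_0\,(S^{-1}(b_{-1})\rightharpoonup a)$, which is the smash product relation of the mirror read backwards. So the identity maps of $A$ and $B$ induce an isomorphism
$$A^{\mathrm{op}}\#B^{\mathrm{op}}\cong(A\#B)^{\mathrm{op}},\tag{8}$$
whose inverse comes from the same construction for the mirror. This also holds for graded smash products, since both relations acquire the same sign.

Let $M$ and $X$ now be left modules satisfying the hypotheses of the theorem, with $ab\,(m\otimes x)=ab_{-1}m\otimes b_0x$. By (8), they are right modules for the mirror, and $M\#X$ is their smash product. Section 3 gives $G\cong E\#F$ over $H^{\mathrm{op}}$. Applying (8) to this smash product gives
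$$G^{\mathrm{op}}\cong E^{\mathrm{op}}\#F^{\mathrm{op}}\quad\text{over }H.$$
These opposite algebras are the Yoneda algebras with products written from left to right. The action and coaction become
$$(h\rightharpoonup f)(p)=h_2f(S^{-1}(h_1)p),\qquad \gamma_{-1}\otimes\gamma_0(q)=S(q_{-1})\gamma(q_0)_{-1}\otimes\gamma(q_0)_0,$$
which are the left-module formulas of [WZ]. This proves the theorem for left modules. ∎

These formulas force the left-to-right convention. If $B=X=H$ is the group algebra of a nonabelian group, right multiplication $r_s$ by a group element has coaction $s\otimes r_s$, whereas $r_s\circ r_t=r_{ts}$.

## 5. Two by-products

**Corollary 4.** *The theorem holds, with the coaction (6), if pseudo-coherence is replaced by the following condition: for all $n$, the functor $\operatorname{Ext}^n_A(M,-)$ commutes with direct sums of copies of $M$, and $\operatorname{Ext}^n_B(X,-)$ commutes with direct sums of copies of $X$.*

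*Proof.* The proof of the theorem uses pseudo-coherence only through (4), with $Y=Z=M$ or $Y=Z=X$. When $V$ lies in a single degree, (4) is the stated condition. A general bounded below $V$ is homotopy equivalent to its cohomology. After this replacement, both sides of (4) split as direct sums over the degrees of $V$. ∎

The condition is strictly weaker than pseudo-coherence. For example, the $k[t]$-module $k(t)$ is not finitely generated. It satisfies the condition because direct sums of copies of it are injective, and $k[t]$-linear maps between them are $k(t)$-linear.

A connected graded algebra $\Lambda$ is *Artin–Schelter regular of dimension $d$* if it has global dimension $d$ and $\operatorname{Ext}_\Lambda(k,\Lambda)$ is one-dimensional and lies in cohomological degree $d$. This condition is left–right symmetric, and it implies that $k$ is pseudo-coherent [SZ, Proposition 3.1]. Recall also that the global dimension of a connected graded algebra is the projective dimension of $k$.

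**Corollary 5** ([WZ, Theorem 0.2]). *Let $A$ and $B$ be Artin–Schelter regular of dimensions $d_1$ and $d_2$. Suppose that $H$ is an $\mathbb N$-graded Hopf algebra and that the action and coaction are graded. Then $R=A\#B$ is Artin–Schelter regular of dimension $d_1+d_2$.*

*Proof.* Make $A$ a right $A\#H$-module by letting $h$ act as $a\mapsto S^{-1}(h)\rightharpoonup a$. Then $k=A/A_{\ge1}$ is a quotient module, and $A\otimes B\cong R$ by (3). Lemmas 1 and 3 require no coaction on $Y$. With $M=k$, $Y=k$, $N=A$ and $X=B$, they give
$$\operatorname{Ext}_R(k,R)\cong\operatorname{Ext}_A(k,A)\otimes\operatorname{Ext}_B(k,B).$$
This space is one-dimensional and lies in degree $d_1+d_2$.

Truncate $P$ at its $d_1$-th syzygy, which is an $A\#H$-module that is projective over $A$. Tensor the result with a free $B$-resolution of $k$ of length $d_2$. By (3), this is a projective $R$-resolution of $k$ of length $d_1+d_2$. Since $\operatorname{Ext}^{d_1+d_2}_R(k,R)\neq0$, the global dimension of $R$ is exactly $d_1+d_2$. ∎
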